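\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalheight=21.6 true cm, totalwidth=15.8 true cm]{geometry}

\title{A finite basis theorem for functional equations\\ with non-commuting substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ida}{\mathfrak{a}}
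\newcommand{\g}{\gamma}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}

\maketitle

\begin{abstract}
We prove a finiteness theorem for difference algebraic groups whose group of operators has coherent, rather than Noetherian, group rings. As an application, we characterize the finitely generated groups $\Gamma$ of M\"obius transformations such that, for every linear differential equation over $\C(x)$, all algebraic functional equations among the $\Gamma$-translates of the solutions follow from finitely many. The modular group and all finitely generated Fuchsian groups have this property. The group generated by $x+1$ and $2x$ does not.
\end{abstract}

\section*{Introduction}

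An affine difference algebraic group is a group of matrices cut out by polynomial equations in the entries and their images under an operator $\sigma$. Wibmer \cite{Wibmer} showed that finitely many equations always suffice. With the Galois theory of \cite{DHW}, he deduced that the algebraic relations among the solutions of a linear differential equation and their $\sigma$-transforms form a finitely generated difference ideal.

Many classical functional equations involve several substitutions that do not commute. For example, suitable branches of the dilogarithm satisfy
$$\Li_2(x)+\Li_2(1-x)=\tfrac{\pi^2}{6}-\log(x)\log(1-x),\qquad \Li_2(x)+\Li_2(\tfrac1x)=-\tfrac{\pi^2}{6}-\tfrac12\log^2(-x),$$
and the substitutions $1-x$, $\frac1x$, $-x$ generate $\PGL_2(\Z)$. One would therefore like to replace $\sigma$ by a group $\Gamma$ of operators.

The known finiteness theorems cover commuting operators (McGrath \cite{McGrath}) and polycyclic-by-finite groups (Kitchens and Schmidt \cite{KitchensSchmidt}, \cite{Schmidt} for compact groups, Phung \cite{Phung} for algebraic groups). They assert that \emph{all} groups under consideration are finitely presented, and this fails as soon as $\Gamma$ has a subgroup that is not finitely generated (\cite{Schmidt}, \cite{Salo}; see also \cite{CCP}). So no theorem of this form applies to a group containing a non-abelian free group.

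We show that the groups which occur in differential Galois theory are nevertheless finitely presented for a much larger class of $\Gamma$. What singles them out is that a non-trivial differential equation has a finite, non-empty set of singularities. We axiomatize this as a \emph{support function} (Definition \ref{defi: support}). Our groups are \emph{$\Gamma$-groups}, that is, affine group schemes on which $\Gamma$ acts up to inner automorphisms. For a genuine action, being \emph{locally finitely presented} means, roughly, that the finitely $\Gamma$-generated Hopf subalgebras are defined by finitely many difference equations. The precise definitions are in Section \ref{sec: groups}.

\begin{theoremA}
Let $\Gamma$ be a group acting on an algebraically closed field $k$ of characteristic zero. The following statements are equivalent:
\begin{enumerate}
\item[(i)] The group ring $\Z\Gamma$ and the skew group ring $k\Gamma$ are left coherent.
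\item[(ii)] Every $\Gamma$-group over $k$ with a support function is locally finitely presented.
\end{enumerate}
\end{theoremA}

If $\Gamma$ is polycyclic-by-finite, every $\Gamma$-group has a support function. In this case one recovers the known finiteness theorems for algebraic groups, for invertible operators and our fields $k$. For general $\Gamma$, the theorem applies to the algebraic group subshifts that are generated by their points of bounded support (Example \ref{ex: shifts}).

\medskip

Now let $\Gamma$ be a subgroup of $\PGL_2(\C)$ and let $Y$ be a fundamental solution matrix of a linear differential system over $\C(x)$. Consider the ideal of all algebraic relations over $\C(x)$ among the entries of the matrices $Y\circ\g^{-1}$, $\g\in\Gamma$. We say that the system has a \emph{finite $\Gamma$-basis} if this ideal is generated by finitely many relations and the relations obtained from them by substitution from $\Gamma$ and analytic continuation.

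\begin{theoremB}
For a finitely generated subgroup $\Gamma$ of $\PGL_2(\C)$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] Every linear differential system over $\C(x)$ has a finite $\Gamma$-basis.
\item[(ii)] For all $a_1,\ldots,a_r\in\C(x)$, the system $y_i'=a_iy_i$ $(1\leq i\leq r)$ and the system $y_0'=0$, $y_i'=a_iy_0$ $(1\leq i\leq r)$ have a finite $\Gamma$-basis.
\item[(iii)] The rings $\Z\Gamma$ and $\C\Gamma$ are left coherent, and the stabilizer in $\Gamma$ of every point of $\PP^1(\C)$ is polycyclic.
\end{enumerate}
\end{theoremB}

Thus every obstruction to a finite basis is already visible for integrals of rational functions and their exponentials. In (i) there is no restriction on the order, the singularities or the Galois group.

\begin{corC}
Let $\Gamma\leq\PGL_2(\C)$ be finitely generated and virtually free or virtually a closed surface group. Then every linear differential system over $\C(x)$ has a finite $\Gamma$-basis.
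\end{corC}

This includes $\PGL_2(\Z)$, all finitely generated Fuchsian groups and all Schottky groups. On the other hand, $y'=y$ has no finite basis for the group generated by $x+1$ and $2x$ (Example \ref{ex: exp}), although Wibmer's theorem applies to each of the two substitutions.

The proof of Theorem A cuts a $\Gamma$-group into canonical sections. The simple factors are handled by the Goursat argument familiar from Kolchin's work on algebraic dependence \cite{Kolchin}. The dual of a commutative section has a part on which the group acts non-trivially. This part is tied to a finite set of singularities, so P.~Hall's theorem on polycyclic groups applies to it. The remaining, central, part is the main difficulty. We embed its layers into modules induced from polycyclic-by-finite subgroups, using commutators in the unipotent radical and cohomology in the group of components.

The theorem has limits. The operators must be invertible, and we give no bound for the size of a basis. For cocompact lattices in $\PGL_2(\C)$, Theorem B reduces the question to the coherence of their group rings, which we do not decide. The other finiteness problem discussed in \cite{Wibmer}, Hrushovski's conjecture on radical well-mixed ideals, has been settled by Li and Wang \cite{LiWang}, and we do not use it.

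\medskip

The article is organized as follows. Section \ref{sec: preliminaries} collects the facts we need on proalgebraic groups and group rings. Section \ref{sec: groups} introduces $\Gamma$-groups and support functions. In Section \ref{sec: modules} we prove a coherence theorem for equivariant modules, from which Theorem A is deduced in Section \ref{sec: finiteness}. The last section contains the application to differential equations.

\section{Preliminaries}\label{sec: preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic zero and $\Gamma$ is a group acting on $k$, possibly trivially. Modules are left modules.

\subsection{Proalgebraic groups}\label{subsec: proalgebraic}

A \emph{proalgebraic group} is an affine group scheme over $k$, and an \emph{algebraic group} is one of finite type. Proalgebraic groups are reduced, and quotient maps are surjective on $k$-points (\cite[III, \S 3, no.~7]{DemazureGabriel}). Closed subgroups are therefore determined by their $k$-points, and we write $G$ also for $G(k)$.

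A closed normal subgroup $U$ of $G$ is \emph{coalgebraic} if $G/U$ is algebraic. The group $G$ is the projective limit of these quotients. A morphism from a closed subgroup $N$ of $G$ to an algebraic group factors through some $N/(N\cap U)$.

For an algebraic group $H$ let $H^o$ be the identity component and $H_u$ the unipotent radical. Put $H_1=[H^o,H^o]H_u$, and let $H_2\leq H_1$ be the inverse image of the center of the semisimple group $H_1/H_u$. A quotient map of algebraic groups maps each of these subgroups onto its counterpart. In the limit we obtain closed normal subgroups
\begin{equation}\label{eq: series}
G\supseteq G^o\supseteq G_1\supseteq G_2\supseteq G_u\supseteq 1
\end{equation}
of a proalgebraic group $G$, whose images in any $G/U$ are the corresponding subgroups of $G/U$. The lower central series of $G_u$ is defined in the same way.

\subsection{Group rings}

For brevity, a polycyclic-by-finite group is called \emph{small}. Subgroups of small groups are small, and hence finitely generated. A $\Gamma$-set is \emph{small} if all its stabilizers are small.

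The letter $\Lambda$ stands for $\Z$ or $k$. If $E$ is a group with a homomorphism to $\Gamma$, then $\Lambda E$ is the group ring for $\Lambda=\Z$ and the skew group ring for $\Lambda=k$.

\begin{theo}[P. Hall \cite{Hall}]\label{theo: Hall}
Let $H$ be a normal subgroup of $E$ with $E/H$ small. A $\Lambda E$-module that is generated by a Noetherian $\Lambda H$-submodule is Noetherian.
\end{theo}

The case $\Lambda=k$ follows from the case $\Lambda=\Z$ applied to $k^\times\rtimes E$.

A ring is \emph{left coherent} if its finitely generated left ideals are finitely presented. Coherence of group rings passes from a subgroup of finite index to the whole group. We use the following source of examples (see also the introduction of \cite{JaikinLinton}).

\begin{theo}[\AA berg \cite{Aberg}, Lam \cite{Lam}]\label{theo: Aberg}
Let $\Gamma$ be obtained from small groups by finitely many amalgamated products and HNN-extensions along small subgroups. Then the group ring of $\Gamma$ over any commutative Noetherian ring is coherent.
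\end{theo}

\section{Groups with operators: Windows and support functions}\label{sec: groups}

A substitution lifts to the solutions of a differential equation only up to the Galois group. The following definition allows for this.

\begin{defi}
A \emph{$\Gamma$-group} is a proalgebraic group $G$ together with an extension of abstract groups
$$1\to G(k)\to E\to\Gamma\to 1$$
and an action of $E$ on the ring $k[G]$ that induces the action of $\Gamma$ on $k$ and commutes with the Hopf algebra structure maps. We require that $G(k)$ acts through inner automorphisms and that the induced action of $E$ on $G(k)$ is conjugation in $E$.
\end{defi}

A Hopf algebra with an action of $\Gamma$, as considered in difference algebra, gives a $\Gamma$-group with $E=G(k)\rtimes\Gamma$. For $\Delta\leq\Gamma$ we write $E_\Delta$ for the inverse image of $\Delta$ in $E$.

The group $\Gamma$ acts on the set of closed normal subgroups of $G$. Those fixed by $\Gamma$ are called \emph{stable}. The subgroups in (\ref{eq: series}) are stable, and the quotient by a stable subgroup is again a $\Gamma$-group.

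\begin{defi}
Let $N$ be stable and $U$ coalgebraic in $G$. A family $(x_\g)_{\g\in\Gamma}$ in $N$ is \emph{solvable on $S\subseteq\Gamma$} if there exists $g\in N$ with
$$g\equiv x_\g \mod \g U\quad\text{ for all }\g\in S.$$
A finite set $F\subseteq\Gamma$ containing $1$ is a \emph{window} for $(N,U)$ if every family that is solvable on all translates $\g F$ is solvable on $\Gamma$. The $\Gamma$-group $G$ is \emph{locally finitely presented} if $(G,U)$ has a window for every coalgebraic $U$.
\end{defi}

To translate this into equations, embed each $G/\g U$ into an algebraic group $\G_\g$. For $S\subseteq\Gamma$ let $I_S\subseteq\bigotimes_{\g\in S}k[\G_\g]$ be the ideal of the image of $G$ in $\prod_{\g\in S}\G_\g$.

\begin{lemma}\label{lemma: ideals}
A finite set $F\ni 1$ is a window for $(G,U)$ if and only if $I_\Gamma$ is generated by the ideals $I_{\g F}$, $\g\in\Gamma$.
\end{lemma}
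\begin{proof}
The $I_{\g F}$ generate a Hopf ideal. The $k$-points of the corresponding group are the families, taken modulo the $\g U$, that are solvable on all $\g F$. Closed subgroups are determined by their $k$-points.
\end{proof}

Let $N\supseteq N'$ be stable. We call the section $N/N'$ \emph{good} if $(N,U)$ has a window for every coalgebraic $U\supseteq N'$. So $G$ is locally finitely presented if and only if $G/1$ is good.

\begin{lemma}\label{lemma: extension}
Let $N\supseteq N'\supseteq N''$ be stable. If $N/N'$ and $N'/N''$ are good, then so is $N/N''$.
\end{lemma}
\begin{proof}
Let $U\supseteq N''$ be coalgebraic and let $F$ be a window for $(N',U)$. Put $U_F=\bigcap_{\g\in F}\g U$ and $U'=N'U_F$, and let $F'$ be a window for $(N,U')$. We show that $F'F$ is a window for $(N,U)$.

Let $(x_\g)$ be a family in $N$, and suppose that $g_\g\in N$ solves it on $\g F'F$ for each $\g$. If $\eta\in\g F'$, then $g_\g$ and $g_\eta$ both solve it on $\eta F$, so $g_\g\equiv g_\eta$ modulo $\eta U_F$. Hence the family $(g_\eta)$ is solvable on all $\g F'$ with respect to $U'$. We obtain $g\in N$ with $g\equiv g_\eta$ modulo $\eta U'=N'\cdot\eta U_F$ for all $\eta$.

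Choose $n_\eta\in N'$ with $n_\eta\equiv g^{-1}g_\eta$ modulo $\eta U_F$. For $\theta\in\eta F$ we then have
$$n_\eta\equiv g^{-1}x_\theta\equiv n_\theta\mod\theta U.$$
So the family $(n_\theta)$ in $N'$ is solvable on all $\eta F$, and therefore has a solution $n\in N'$ on $\Gamma$. The element $gn$ solves $(x_\g)$.
\end{proof}

\begin{defi}\label{defi: support}
A \emph{support function} on a $\Gamma$-group $G$ consists of a small $\Gamma$-set $\X$ and a finite subset $\supp(U)\subseteq\X$ for every coalgebraic $U$, such that
\begin{enumerate}
\item[(i)] $\supp(\g U)=\g\supp(U)$,
\item[(ii)] $\supp(U\cap U')=\supp(U)\cup\supp(U')$,
\item[(iii)] $\supp(U)$ is empty if and only if $U=G$.
\end{enumerate}
\end{defi}

Quotients by stable subgroups inherit a support function. If $U\neq G$ is coalgebraic, its stabilizer in $\Gamma$ permutes the finite non-empty set $\supp(U)$. So, in the presence of a support function,
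\begin{equation}\label{eq: small}
\text{every coalgebraic subgroup $U\neq G$ has a small stabilizer in $\Gamma$.}
\end{equation}

\begin{ex}
If $\Gamma$ is small, every $\Gamma$-group has a support function with $\X$ a single point.
\end{ex}

\begin{ex}\label{ex: shifts}
Let $\G$ be an algebraic group defined over the fixed field of $\Gamma$, and let $G\leq\G^\Gamma$ be a closed subgroup invariant under $\Gamma$. For $S\subseteq\Gamma$ let $G_S$ be the normal subgroup of points of $G$ that are trivial outside $S$. Suppose that, for some finite $F$, the groups $G_{\g F}$ generate a dense subgroup of $G$. Then
$$\supp(U)=\{\g\in\Gamma\ |\ G_{\g F}\not\subseteq U\}$$
is a support function with $\X=\Gamma$. The set is finite because, for some finite $W\subseteq\Gamma$, the group $U$ contains all points of $G$ that are trivial on $W$. In particular, $\G^\Gamma$ has a support function.
\end{ex}

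\section{Coherence for equivariant modules}\label{sec: modules}

Let $G$ be a $\Gamma$-group. By a \emph{$G$-module over $k$} we mean a rational representation of $G$, and by a \emph{$G$-module over $\Z$} a discrete module for the profinite group $G/G^o$. In both cases a $G$-module is the union of its \emph{$\Lambda$-finite} submodules, i.e., those finitely generated over $\Lambda$. An \emph{$E$-module} is a $\Lambda E$-module whose restriction to $G$ is a $G$-module.

For a $G$-module $V$ put
$$\Ind V=\Lambda E\otimes_{\Lambda G}V=\bigoplus_{\g\in\Gamma}\g V,$$
where $\g V=e\otimes V$ for any lift $e\in E$ of $\g$. The functor $\Ind$ is exact. Every finitely generated $E$-module is a quotient of some $\Ind V$ with $V$ $\Lambda$-finite.

An $E$-module $X$ is \emph{pseudo-coherent} if every morphism from a finitely generated $E$-module to $X$ has a finitely generated kernel. By the above, it suffices to check this for the morphisms $\Ind V\to X$ with $V$ a $\Lambda$-finite $G$-submodule of $X$.

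\begin{lemma}\label{lemma: pseudo}
The class of pseudo-coherent $E$-modules is closed under submodules, extensions, directed unions, direct sums and quotients by finitely generated submodules.
\end{lemma}
\begin{proof}
Submodules and directed unions are clear. Let $X'\subseteq X$ and let $Y$ be finitely generated. If $X'$ and $X/X'$ are pseudo-coherent and $f\colon Y\to X$ is a morphism, then $f^{-1}(X')$ is finitely generated, and hence so is $\ker(f)$. This treats extensions, and direct sums follow.

Suppose that $X$ is pseudo-coherent and $X'$ is finitely generated, and let $f\colon Y\to X/X'$. The fiber product $Y\times_{X/X'}X$ is an extension of $Y$ by $X'$, so it is finitely generated. The kernel of its projection to $X$ is isomorphic to $\ker(f)$.
\end{proof}

\begin{defi}
An $E$-module is \emph{dispersed} if it is a direct sum $\bigoplus_{i\in I}X_i$ of $G$-submodules, indexed by a small $\Gamma$-set $I$, such that $eX_i=X_{\g i}$ whenever $e\in E$ lifts $\g$. It is \emph{tame} if it has a finite filtration whose quotients embed into dispersed modules.
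\end{defi}

Submodules and extensions of tame modules are tame. For the rest of this section we assume that $G$ has a support function. The letter $\kappa$ denotes $k$ if $\Lambda=k$, and $\Q$ or $\Fp$ if $\Lambda=\Z$.

\begin{lemma}\label{lemma: tame}
Let $X$ and $Y$ be $E$-modules that are $\kappa$-vector spaces.
\begin{enumerate}
\item[(i)] If $X$ is tame, then so is $X\otimes_\kappa Y$.
\item[(ii)] If $X$ is semisimple as a representation of $G$ over $\kappa$, then $X=X^G\oplus X'$, where $X'$ is dispersed by its isotypic components. So $X$ is tame if $X^G$ is.
\item[(iii)] The $E$-modules $\Hom(G,\Ga)$, $\Hom(G,\Gm)\otimes\Q$ and $\Hom(G,\Fp)$ are tame.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The quotients of a filtration of $X$ embed into dispersed modules $D$. For $\kappa=\Fp$ we replace $D$ by its $p$-torsion, and for $\kappa=\Q$ we tensor everything with $\Q$. Then $D\otimes_\kappa Y$ is dispersed, and $-\otimes_\kappa Y$ is exact.

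(ii) The kernel of a non-trivial simple representation is a proper coalgebraic subgroup. By (\ref{eq: small}), the isomorphism classes of such representations form a small $\Gamma$-set.

(iii) Let $M$ be $\Hom(G,\Ga)$, $\Hom(G,\Gm)$ or $\Hom(G,\Fp)$. For $P\in\X$ put $M^P=\{\chi\in M\ |\ P\notin\supp(\ker\chi)\}$. This is a $\Lambda$-submodule by Definition \ref{defi: support} (ii), and $G$ acts trivially on $M$. Every $\chi$ lies in almost all $M^P$, and only the trivial one lies in all of them. Hence $M$ embeds into the dispersed module $\bigoplus_{P}M/M^P$. This is preserved by tensoring with $\Q$.
\end{proof}

\begin{prop}\label{prop: coherence}
If $\Lambda\Gamma$ is left coherent, every tame $E$-module over $\Lambda$ is pseudo-coherent.
\end{prop}
\begin{proof}
We first show that $\Ind V$ is pseudo-coherent for every $\Lambda$-finite $V$.

\emph{Trivial modules.} We have $\Ind\Lambda=\Lambda\Gamma$. If $W\subseteq\Lambda\Gamma$ is $\Lambda$-finite, then $\Ind W$ is a free $\Lambda\Gamma$-module of finite rank. So $\Ind\Lambda$ is pseudo-coherent by assumption. For $\Lambda=\Z$, the same holds for $\Ind\Fp=\Z\Gamma/p\Z\Gamma$ by Lemma \ref{lemma: pseudo}.

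\emph{Non-trivial simple modules.} Let $S$ be a non-trivial simple representation over $\kappa$ and $X=\Ind S$. The stabilizer $\Delta$ of the isomorphism class of $S$ is small. Let $W\subseteq X$ be a $\Lambda$-finite $G$-submodule, and let $B$ be the kernel of $\Ind W\to X$.

Assume first that $W=W_1\oplus\cdots\oplus W_r$, with each $W_j$ contained in an isotypic component of $X$. Group the summands $\g W_j$ of $\Ind W$ according to the isotypic component of $X$ to which they map. Then $B$ is the direct sum of its intersections with these blocks, and $E$ permutes the blocks transitively. So $B$ is generated by its intersection with the block belonging to $S$. This block is of the form $\bigoplus_j\bigoplus_{\g\in\Delta\g_j}\g W_j$, which is a Noetherian $\Lambda E_\Delta$-module by Theorem \ref{theo: Hall}. Hence $B$ is finitely generated.

For $\kappa=k$ and $\kappa=\Fp$ the assumption on $W$ always holds. Using composition series and Lemma \ref{lemma: pseudo}, we conclude that $\Ind V$ is pseudo-coherent if $\Lambda=k$, or if $\Lambda=\Z$ and $V$ is finite.

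For $\kappa=\Q$ let $W'$ be the sum of the projections of $W$ to the isotypic components of $X$. It is finitely generated and $W\subseteq W'\subseteq\Q W$, so $W'/W$ is finite. The kernel $B'$ of $\Ind W'\to X$ is finitely generated by the above. Therefore so is
$$B=\ker\big(B'\to\Ind(W'/W)\big).$$
Thus $\Ind S$ is pseudo-coherent also for $\kappa=\Q$.

Every $\Z$-finite $V$ has a finite filtration whose quotients are finite, trivial of rank one, or lattices in non-trivial simple representations over $\Q$. So $\Ind V$ is pseudo-coherent in all cases.

\emph{Dispersed modules.} A dispersed module is a directed union of finite direct sums of modules $\Lambda E\otimes_{\Lambda E_\Delta}Y$, with $\Delta$ small and $Y$ finitely generated over $\Lambda E_\Delta$. Write $Y=(\Lambda E_\Delta\otimes_{\Lambda G}V)/B$ with $V$ $\Lambda$-finite. By Theorem \ref{theo: Hall}, $B$ is finitely generated. So $\Lambda E\otimes_{\Lambda E_\Delta}Y$ is the quotient of $\Ind V$ by a finitely generated submodule. By Lemma \ref{lemma: pseudo}, dispersed modules, and then tame modules, are pseudo-coherent.
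\end{proof}

\section{The finiteness theorem}\label{sec: finiteness}

\subsection{Two kinds of sections}

Let $G$ be a $\Gamma$-group and $A=N/N'$ a section. We consider three types of commutative sections, each with a dual $\widehat A$ and a group of values $C$.
\begin{itemize}
\item If $A$ is commutative and prounipotent, $\widehat A=\Hom(A,\Ga)$, $\Lambda=k$ and $C=k$.
\item If $A$ is diagonalizable, $\widehat A=\Hom(A,\Gm)$, $\Lambda=\Z$ and $C=k^\times$.
\item If $A$ is commutative and profinite, $\widehat A$ is the Pontryagin dual, $\Lambda=\Z$ and $C=\Q/\Z$.
\end{itemize}
When two types apply, either dual may be used. In each case $\widehat A$ is an $E$-module, $A=\Hom_\Lambda(\widehat A,C)$, and $C$ is an injective cogenerator for $\Lambda$-modules.

\begin{lemma}\label{lemma: commutative}
Let $A=N/N'$ be as above, let $U\supseteq N'$ be coalgebraic, and let $V\subseteq\widehat A$ be the dual of $N/(N\cap U)$. Then $(N,U)$ has a window if and only if the kernel $B$ of $\Ind V\to\widehat A$ is finitely generated. In particular, $A$ is good if $\widehat A$ is pseudo-coherent.
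\end{lemma}
\begin{proof}
The $G$-module $V$ is $\Lambda$-finite, and $\g V$ is identified with the dual of $N/(N\cap\g U)$. So families $(x_\g)$ in $N$, taken modulo the $\g U$, correspond to $\Lambda$-linear maps $\varphi\colon\Ind V\to C$. Since $C$ is injective, the family is solvable on $S$ if and only if $\varphi$ vanishes on $B_S=B\cap\bigoplus_{\g\in S}\g V$.

Since $C$ is a cogenerator, $F$ is a window if and only if $B=\sum_\g B_{\g F}$, i.e., if and only if $B_F$ generates the $E$-module $B$. Each $B_F$ is $\Lambda$-finite, and each finite subset of $B$ lies in some $B_F$.
\end{proof}

A \emph{simple factor} is a non-abelian finite simple group or a connected simple algebraic group of adjoint type. The closed normal subgroups of a finite product of simple factors are the subproducts. Hence a projective limit of such products under quotient maps is itself a product of simple factors.

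\begin{lemma}\label{lemma: simple}
Assume that $G$ has a support function and that the section $N/N'=\prod_{i\in I}S_i$ is a product of simple factors. Then the $G$-orbits in $I$ are finite and form a small $\Gamma$-set, and $N/N'$ is good.
\end{lemma}
\begin{proof}
For coalgebraic $U\supseteq N'$ we have $N/(N\cap U)=\prod_{i\in J}S_i$ with $J$ finite and $G$-invariant. Every $i$ lies in such a $J$, so the orbits are finite. For an orbit $O\subseteq J$, the kernel of the conjugation action of $G$ on $\prod_{i\in O}S_i$ contains $U$ and does not contain $N$. It is a proper coalgebraic subgroup fixed by the stabilizer $\Gamma_O$ of $O$. So $\Gamma_O$ is small by (\ref{eq: small}).

Fix $U$ and $J$, and put $\Gamma(O)=\{\g\ |\ O\subseteq\g J\}$ for every orbit $O$. For $O\subseteq J$ this is a finite union of cosets $\Gamma_O\g_j$. Choose a finite set $F\ni1$ that contains, for each $O\subseteq J$, the $\g_j$ and a generating set of $\Gamma_O$. Join $\g$ to $\g f$ by an edge for $\g\in\Gamma$, $f\in F$. Then $\Gamma(O)$ is connected for $O\subseteq J$. As $\Gamma(\eta O)=\eta\Gamma(O)$, every non-empty $\Gamma(O)$ is connected.

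Let $(x_\g)$ be solvable on all translates of $F$. If $\g,\g f\in\Gamma(O)$, a solution on $\g F$ shows that $x_\g$ and $x_{\g f}$ have the same component in $\prod_{i\in O}S_i$. So this component is independent of $\g\in\Gamma(O)$. Any element of $N$ with these components solves the family.
\end{proof}

\subsection{The identity component}

In this and the next subsection, $G$ has a support function and $\Z\Gamma$ and $k\Gamma$ are left coherent. By Proposition \ref{prop: coherence} and Lemma \ref{lemma: commutative}, a commutative section with tame dual is good.

\begin{prop}\label{prop: connected}
The section $G^o/1$ is good.
\end{prop}
\begin{proof}
By Lemma \ref{lemma: extension} we may treat the sections of (\ref{eq: series}) separately.

\emph{The section $G^o/G_1$} is a protorus. Its dual is torsion free, so it embeds into $X=\Hom(G^o,\Gm)\otimes\Q$, which is semisimple as a representation of $G$. Let $\chi$ be a $G$-invariant character of $G^o$. It comes from an invariant character of $H^o$ for some algebraic quotient $H$ of $G$. Composing $\chi$ with the transfer $H\to H^o/[H^o,H^o]$ gives a homomorphism $H\to k^\times$ that restricts to $\chi^{[H:H^o]}$ on $H^o$, and is therefore algebraic. Characters of $G$ that are trivial on $G^o$ have finite order. Thus $X^G\simeq\Hom(G,\Gm)\otimes\Q$, and $X$ is tame by Lemma \ref{lemma: tame}.

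\emph{The section $G_1/G_2$} is a product $\prod_{i\in I}S_i$ of simple factors. It is good by Lemma \ref{lemma: simple}.

\emph{The section $G_2/G_u$} is diagonalizable. Let $\widetilde S_i$ be the simply connected cover of $S_i$ and $Z_i$ its center. If $H$ is an algebraic quotient of $G/G_u$, then $H_1$ is semisimple with adjoint group $\prod_{i\in J}S_i$ for a finite $J$. The canonical covering $\prod_{i\in J}\widetilde S_i\to H_1$ maps $\prod_{i\in J}Z_i$ onto $H_2$. In the limit, the dual of $G_2/G_u$ embeds $E$-equivariantly into $\bigoplus_{i\in I}\Hom(Z_i,\Gm)$. Collecting the summands along the $G$-orbits in $I$, we see from Lemma \ref{lemma: simple} that this module is dispersed.

\emph{The section $G_u/1$.} Let $G_u=L_1\supseteq L_2\supseteq\cdots$ be the lower central series. Every coalgebraic subgroup contains some $L_j$. So it suffices to show that each $X_j=\Hom(L_j/L_{j+1},\Ga)$ is tame.

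The representation $X_1$ factors through the proreductive group $G/G_u$, so it is semisimple. Every algebraic quotient $H$ of $G$ has a Levi decomposition $H=H_u\rtimes M$ (\cite{Mostow}). Hence every $H$-invariant morphism $H_u\to\Ga$ extends uniquely to $H$. It follows that $X_1^G\simeq\Hom(G,\Ga)$, and $X_1$ is tame by Lemma \ref{lemma: tame}. For $\chi\in X_j$, the map
$$(u_1,\ldots,u_j)\mapsto\chi\big([u_1,[u_2,\ldots,[u_{j-1},u_j]\ldots]]\big)$$
is a multilinear form on an algebraic quotient of $L_1/L_2$, and it determines $\chi$. So $X_j$ embeds into $X_1^{\otimes j}$, which is tame by Lemma \ref{lemma: tame} (i).
\end{proof}

\subsection{The group of components}

\begin{prop}\label{prop: profinite}
The section $G/G^o$ is good.
\end{prop}
\begin{proof}
Passing to the quotient, we may assume that $G$ is profinite. Define stable subgroups $G=N_0\supseteq N_1\supseteq\cdots$ as follows. Among the proper open subgroups of $N_j$ that are normal in $G$, consider the maximal ones, and let $N_{j+1}$ be their intersection. (If $N_j=1$, put $N_{j+1}=1$.)

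If an open normal subgroup $U$ does not contain $N_j$, then $N_j\cap U$ lies in one of these maximal subgroups. The image of $N_{j+1}$ in $G/U$ is then strictly smaller than that of $N_j$. So every $U$ contains some $N_j$, and it suffices to show that each $A_j=N_j/N_{j+1}$ is good.

The group $A_j$ is a projective limit of finite direct products of chief factors of $G$. Therefore it decomposes canonically as
$$A_j=\prod_{i\in I_j}S_i\times\prod_pA_{j,p},$$
where the $S_i$ are finite simple factors and $A_{j,p}$ is abelian of exponent dividing the prime $p$. The dual $X_{j,p}=\Hom(A_j,\Fp)$ of $A_{j,p}$ is a semisimple $G$-module. By Lemmas \ref{lemma: extension}, \ref{lemma: pseudo}, \ref{lemma: commutative} and \ref{lemma: simple} and Proposition \ref{prop: coherence}, it is enough to show that every $X_{j,p}$ is tame.

Fix $p$, write $X_j=X_{j,p}$, and let $H^n(-)$ denote continuous cohomology with coefficients in $\Fp$. The kernel of a non-zero $G$-invariant element of $H^1(N_j)$ is one of the maximal subgroups above. Hence
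\begin{equation}\label{eq: invariants}
X_j^G=H^1(N_j)^G.
\end{equation}
By Lemma \ref{lemma: tame} (ii) we only need to show that this module is tame. We use induction on $j$. The case $j=0$ is Lemma \ref{lemma: tame} (iii).

Assume that $X_j$ is tame and put $Y=H^1(N_j)/X_j$. The five-term sequence of the extension $1\to N_{j+1}\to N_j\to A_j\to1$ gives an exact sequence of $E$-modules
$$0\to Y\to H^1(N_{j+1})^{N_j}\to H^2(A_j).$$
Taking invariants, we obtain an exact sequence
$$0\to Y^G\to H^1(N_{j+1})^G\to H^2(A_j).$$
By (\ref{eq: invariants}), the connecting map $Y^G\to H^1(G,X_j)$ is injective. So it remains to see that $H^1(G,X_j)$ and $H^2(A_j)$ are tame.

Write $X_j=X_j^G\oplus X'$ with $X'$ dispersed. Then
$$H^1(G,X_j)=\big(H^1(G)\otimes X_j^G\big)\oplus H^1(G,X').$$
The first summand is tame by Lemma \ref{lemma: tame}. The second is dispersed, since cohomology commutes with direct sums of discrete modules.

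As $H^1(S_i)=0$, the K\"unneth formula gives
$$H^2(A_j)=H^2(A_{j,p})\oplus\bigoplus_{i\in I_j}H^2(S_i).$$
The last sum is dispersed by Lemma \ref{lemma: simple}. The commutator pairing of a central extension defines a map $H^2(A_{j,p})\to X_j\otimes X_j$. Its kernel consists of the abelian extensions, and these are classified by their $p$-th power maps $A_{j,p}\to\Fp$. We obtain an exact sequence of $E$-modules
$$0\to X_j\to H^2(A_{j,p})\to X_j\otimes X_j.$$
Thus $H^2(A_{j,p})$ is tame, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem A]
Propositions \ref{prop: connected} and \ref{prop: profinite} and Lemma \ref{lemma: extension} show that (i) implies (ii).

Conversely, $\Ga^\Gamma$ and $\Gm^\Gamma$ have support functions by Example \ref{ex: shifts}, and their duals are $k\Gamma$ and $\Z\Gamma$. A finitely generated left ideal of $\Lambda\Gamma$ is the image of the free module $\Ind V$ for some $\Lambda$-finite $V\subseteq\Lambda\Gamma$. If (ii) holds, Lemma \ref{lemma: commutative}, applied to the annihilator $U$ of $V$, shows that the ideal is finitely presented.
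\end{proof}

\section{Functional equations for solutions of linear differential equations}

\subsection{The Galois group of all translates}

Let $K=k(x)$ and $\Omega=K\,dx$. In this subsection $\Gamma$ is a countable group of automorphisms of $K$ that map $k$ onto $k$. So $\Gamma$ may move parameters as well as the variable. It acts on $\Omega$ by $\g(f\,dx)=\g(f)\,d\g(x)$, and it acts on the set $\PP^1(k)$ of places of $K/k$. We refer to \cite{vdPS} for Picard--Vessiot theory.

Consider a system $dY=\omega Y$ with $\omega\in\Omega^{n\times n}$, and its translates $dY=\g(\omega)Y$. Let
$$R=K\big[Y_\g,\tfrac{1}{\det(Y_\g)}\ \big|\ \g\in\Gamma\big]$$
be a Picard--Vessiot ring for this family, i.e., an ascending union of Picard--Vessiot rings of finite subfamilies. It is unique up to isomorphism, because an isomorphism for one finite subfamily extends to any larger one. Its Galois group $G$ is proalgebraic. The ring $k[G]$ is the ring of constants of $R\otimes_KR$, it is generated by the entries and inverse determinants of the matrices $(Y_\g^{-1}\otimes1)(1\otimes Y_\g)$, and
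\begin{equation}\label{eq: torsor}
R\otimes_KR=R\otimes_kk[G].
\end{equation}

Each $\g$ permutes the family of systems. By uniqueness, $\g$ extends to an automorphism of $R$ compatible with $d\colon R\to R\otimes_K\Omega$. Let $E$ be the group of all such extensions. It is an extension of $\Gamma$ by $G(k)$, and its diagonal action on $R\otimes_KR$ makes $G$ a $\Gamma$-group.

For $S\subseteq\Gamma$ let $\ida_S$ be the kernel of
$$K\big[Z_\g,\tfrac{1}{\det(Z_\g)}\ \big|\ \g\in S\big]\to R,\quad Z_\g\mapsto Y_\g,$$
where the $Z_\g$ are matrices of indeterminates.

\begin{defi}
The system has a \emph{finite $\Gamma$-basis} if there exists a finite $F\subseteq\Gamma$ such that $\ida_\Gamma$ is generated by the ideals $\ida_{\g F}$, $\g\in\Gamma$.
\end{defi}

This is the notion from the introduction. The ideal $\ida_F$ is finitely generated. A lift $e$ of $\g$ satisfies $e(Y_\eta)=Y_{\g\eta}C_\eta$ with constant matrices $C_\eta$. Applying $\g$ to the coefficients and substituting $Z_{\g\eta}C_\eta$ for $Z_\eta$ turns generators of $\ida_F$ into generators of $\ida_{\g F}$. If $\Gamma\leq\PGL_2(\C)$ acts by $\g(f)=f\circ\g^{-1}$, one may take for $Y_\g$ a branch of $Y\circ\g^{-1}$ at a general base point, and for $e$ analytic continuation followed by substitution.

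\begin{lemma}\label{lemma: singularities}
If the $\Gamma$-set $\PP^1(k)$ is small, then $G$ has a support function.
\end{lemma}
\begin{proof}
For coalgebraic $U$, the ring $R^U$ is the Picard--Vessiot ring of a differential module $M$. Let $\supp(U)$ be the set of places $P$ such that $R^U$ has no differential $K$-embedding into the completion $K_P$. Since the constants of $K_P$ are $k$, we have $P\notin\supp(U)$ if and only if $M\otimes K_P$ is trivial. So $\supp(U)$ is finite. Condition (i) of Definition \ref{defi: support} holds by transport of structure. Condition (ii) holds because $U\cap U'$ corresponds to $M\oplus M'$.

Clearly $\supp(G)$ is empty. Suppose that $\supp(U)$ is empty. The lattices spanned by the horizontal sections of the $M\otimes K_P$ define a vector bundle $\bigoplus\mathcal{O}(a_i)$ on $\PP^1$ with a connection without poles. A summand of maximal degree has no non-zero map to any $\mathcal{O}(a_i-2)$, so it is preserved by the connection. Its degree is therefore zero. The same argument for the dual shows that all $a_i$ vanish. As $\PP^1$ has no global $1$-forms, $M$ is trivial and $U=G$.
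\end{proof}

\begin{theo}\label{theo: basis}
Assume that $\Z\Gamma$ and $k\Gamma$ are left coherent and that the $\Gamma$-set $\PP^1(k)$ is small. Then every linear differential system over $k(x)$ has a finite $\Gamma$-basis.
\end{theo}
\begin{proof}
Let $U\leq G$ be the subgroup fixing $Y_1$. Then $\g U$ is the subgroup fixing $Y_\g$, and $G/\g U$ embeds into $\Gl_n$. Let $I_S$ be the corresponding ideals from Lemma \ref{lemma: ideals}, with coordinates $T_\g$ on $\Gl_n$. By (\ref{eq: torsor}), the change of variables $Z_\g=Y_\g T_\g$ identifies $R\otimes_K\ida_S$ with $R\otimes_kI_S$ for all $S$. As $R$ is faithfully flat over $K$ and over $k$, Lemma \ref{lemma: ideals} shows, without any assumption on the rings or the stabilizers, that
\begin{equation}\label{eq: equivalence}
\text{the system has a finite $\Gamma$-basis}\iff(G,U)\text{ has a window}.
\end{equation}
Now apply Lemma \ref{lemma: singularities} and Theorem A.
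\end{proof}

\subsection{Groups of M\"obius transformations}

From now on $k=\C$ and $\Gamma\leq\PGL_2(\C)$ is finitely generated.

\begin{proof}[Proof of Theorem B]
Theorem \ref{theo: basis} shows that (iii) implies (i), and (i) trivially implies (ii). Assume (ii).

For the first system in (ii), $G$ is diagonalizable. Its dual is the $\Z\Gamma$-submodule of $\Omega/\dlog K^\times$ generated by the forms $a_i\,dx$, because a monomial in the solutions lies in $K$ if and only if its logarithmic differential lies in $\dlog K^\times$. For the second system, $G$ is commutative and prounipotent, and its dual is likewise the $\C\Gamma$-submodule of $\Omega/dK$ generated by the $a_i\,dx$. In both cases $G$ acts trivially on its dual, and $\Ind V$ is a finitely presented $\Lambda\Gamma$-module. So (\ref{eq: equivalence}) and Lemma \ref{lemma: commutative} give:
\begin{equation}\label{eq: star}
\begin{array}{l}\text{All finitely generated submodules of the $\Z\Gamma$-module $\Omega/\dlog K^\times$}\\ \text{and of the $\C\Gamma$-module $\Omega/dK$ are finitely presented.}\end{array}
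\end{equation}
Taking residues identifies $\Omega/dK$ with the space of divisors of degree zero on $\PP^1(\C)$ with complex coefficients.

\emph{Coherence.} Only countably many points have a non-trivial stabilizer. Choose $P,Q\in\C$ in distinct free orbits and put $\alpha=\dlog\frac{x-P}{x-Q}$. Looking at residues, we see that $\alpha$ generates a free $\C\Gamma$-submodule of $\Omega/dK$ and that $\sqrt2\,\alpha$ generates a free $\Z\Gamma$-submodule of $\Omega/\dlog K^\times$. By (\ref{eq: star}), both rings are left coherent.

\emph{The stabilizers are finitely generated.} Let $P$ be any point, with stabilizer $\Gamma_P$, and choose $Q\notin\Gamma\cdot P$ with trivial stabilizer. Let $X$ be the module of divisors of degree zero supported on the orbits of $P$ and $Q$. It maps onto the permutation module $\C[\Gamma/\Gamma_P]$. The kernel is isomorphic to the augmentation ideal of $\C\Gamma$, which is finitely generated. So $X$ is finitely generated, hence finitely presented, and therefore $\C[\Gamma/\Gamma_P]$ is finitely presented. Thus the left ideal generated by the $\eta-1$, $\eta\in\Gamma_P$, is generated by finitely many of them. The corresponding elements $\eta$ generate $\Gamma_P$.

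\emph{The stabilizers are polycyclic.} After a change of coordinate, $P=\infty$. Then $\Delta=\Gamma_\infty$ is a finitely generated group of affine maps. Let $T\leq\Delta$ be the subgroup of translations. Since $\Delta/T$ is abelian, it suffices to show that $T$ is finitely generated.

Let $J\subseteq\Z\Delta$ be the annihilator of $dx\in\Omega$. The only pole of $\g(dx)$ is a double pole at $\g(\infty)$, whereas logarithmic differentials have simple poles. Hence the annihilator in $\Z\Gamma$ of the class of $dx$ in $\Omega/\dlog K^\times$ is $\bigoplus_{\g\Delta}\g J$. It is finitely generated by (\ref{eq: star}). Choosing the generators in $J$ and projecting to $\Z\Delta$, we see that $J$ is a finitely generated left ideal.

Consider the $\Z\Delta$-linear map $\Z\Delta\to\C[x]$, $a\mapsto a(x)$. It sends $J$ to the constants, on which $\Delta$ acts trivially. So the image of $J$ is a finitely generated abelian group. If $\tau\in T$ is the translation by $b$, then $1-\tau\in J$ has image $b$. Thus $T$ is finitely generated.
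\end{proof}

\begin{proof}[Proof of Corollary C]
Finitely generated free groups and orientable closed surface groups satisfy the hypothesis of Theorem \ref{theo: Aberg}. So $\Z\Gamma$ and $\C\Gamma$ are coherent. Point stabilizers in $\PGL_2(\C)$ are solvable, and solvable subgroups of $\Gamma$ are finitely generated and virtually abelian. Hence (iii) of Theorem B holds.
\end{proof}

\begin{ex}\label{ex: exp}
Let $\Gamma$ be generated by $x+1$ and $2x$. Its translation subgroup is $\Z[\frac12]$. The last step in the proof of Theorem B only used the equation $y'=y$. So the algebraic relations among the functions $e^{2^nx+b}$, with $n\in\Z$ and $b\in\Z[\frac12]$, have no finite $\Gamma$-basis. Here $\Z\Gamma$ and $\C\Gamma$ are coherent by Theorem \ref{theo: Aberg}, so the condition on stabilizers in (iii) cannot be omitted.
\end{ex}

\begin{ex}
Suppose that the system has a unipotent Galois group, as is the case for polylogarithms. Then $G=G_u$, and the proof of Theorem \ref{theo: basis} uses the coherence of $\C\Gamma$ but not that of $\Z\Gamma$. A non-cocompact lattice $\Gamma$ in $\PGL_2(\C)$ has finitely generated, virtually abelian point stabilizers. It is virtually an extension of $\Z$ by a finitely generated free group (\cite{Wise}), so $\C\Gamma$ is coherent (\cite{JaikinLinton}). Therefore the polylogarithms up to any fixed weight have a finite $\Gamma$-basis for every such lattice, for example for $\PGL_2(\Z[i])$.
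\end{ex}

\end{document}
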